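\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Lop}{\mathcal L}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathsf m}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\re}{\operatorname{Re}}
\title{Additivity of eigenvalue sums on arbitrary operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In 1996, M.~C.~White proved that the sum of the eigenvalues is a trace on every quasi-Banach operator ideal of eigenvalue type $\ell_1$. We prove this for all operator ideals of that type, with no topological assumption, and extend it to all symmetric functionals on Lorentz, Orlicz and Marcinkiewicz sequence spaces. We also show that, in contrast with the Hilbert space case, the statement fails for general eigenvalue types.
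\end{abstract}
\maketitle

\section{Introduction and main results}
In 1996, White \cite{White} proved that the sum of the eigenvalues is a trace on every quasi-Banach operator ideal whose operators have absolutely summable eigenvalues. His theorem leaves open whether summability alone is enough. We show that it is, over both scalar fields. We also answer the corresponding question for singular traces: positively for the usual sequence spaces, and negatively in general.

Banach spaces are complex unless stated otherwise, and $\Lop(X,Y)$ is the space of bounded operators from $X$ to $Y$. An \emph{operator ideal} $\A$ consists of linear spaces $\A(X,Y)\subseteq\Lop(X,Y)$ that contain the finite-rank operators and are stable under composition with bounded operators on both sides. No topology is part of this definition. A \emph{trace} on $\A$ is a family of linear forms $\tau_X$ on $\A(X,X)$ with
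\[
 \tau_X(BA)=\tau_Y(AB)\qquad(A\in\A(X,Y),\ B\in\Lop(Y,X)).
\]
For this framework, see \cite{Pietsch1981,Pietsch1987,Pietsch2023}.

An operator $T\in\Lop(X,X)$ is a \emph{Riesz operator} if it is quasinilpotent modulo the compact operators. Its nonzero eigenvalues, listed with algebraic multiplicity in any order of nonincreasing modulus and padded with zeros, form a null sequence $\lambda(T)=(\lambda_n(T))_{n\ge1}$. On a real space these notions refer to the complexification. For $u\in c_0$, let $u^*$ be the nonincreasing rearrangement of $|u|$, and put
\[
 G_n(u)=(u_1^*\cdots u_n^*)^{1/n},\qquad G_n(T)=G_n(\lambda(T)),\qquad
 \Lambda_n(T)=\sum_{k=1}^n\lambda_k(T).
\]
We write $u\prec v$ if $G_n(u)\le G_n(v)$ for all $n$. Normalized arc length on the unit circle $\T$ is denoted by $\m$.

A \emph{sequence ideal} is a nonzero linear space $\z\subseteq c_0$ such that $u^*\le v^*$ and $v\in\z$ imply $u\in\z$. Such a space is stable under the dilation $u\mapsto(u_{\lceil n/2\rceil})_n$. It is \emph{log-closed} if $u\prec v\in\z$ implies $u\in\z$. A linear form $\varphi$ on $\z$ is \emph{symmetric} if it takes equal values on sequences having the same nonzero terms with the same multiplicities. No continuity is required. Examples are the sum on $\ell_1$ and the Dixmier functionals on $\ell_{1,\infty}$. An operator ideal $\A$ has \emph{eigenvalue type} $\z$ if every $T\in\A(X,X)$ is a Riesz operator with $\lambda(T)\in\z$. In that case we can define
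\begin{equation}\label{eq:tau}
 \tau_X(T)=\varphi(\lambda(T))\qquad(T\in\A(X,X)).
\end{equation}
This map is homogeneous. It satisfies the cyclic identity because $AB$ and $BA$ have the same nonzero eigenvalues, with the same multiplicities. Only additivity is in doubt.

For ideals of operators on $\ell_2$, the map \eqref{eq:tau} is always additive. This follows from the theorem of Sukochev and Zanin \cite{SZ}, which answered a question of Pietsch and extended work of Kalton \cite{Kalton}, together with results of \cite{DFWW,DK}. For ideals over all Banach spaces, two cases beyond White's theorem were obtained recently. Ara\'ujo, Pellegrino, Raposo and Santos \cite{APRS} treated extended limits on the weak Weyl ideal, solving Problem~16 of Pietsch's list \cite{Pietsch2023}. N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS} then proved that
\begin{equation}\label{eq:defect}
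 \delta_n(S,T):=\Lambda_n(S+T)-\Lambda_n(S)-\Lambda_n(T)
\end{equation}
is bounded in $n$ on the weak Weyl and weak entropy ideals, solving Problem~18 among others. Both papers use a quasi-norm to obtain uniform eigenvalue bounds, and White's theorem to construct a determinant. These results are instances of the following problem, which we state in our own words.

\begin{problem}
Is the sum of the eigenvalues a trace on every operator ideal of eigenvalue type $\ell_1$? More generally, is \eqref{eq:tau} a trace whenever $\A$ has eigenvalue type $\z$ and $\varphi$ is symmetric?
\end{problem}

\begin{maintheorem}\label{thm:sum}
The sum of the eigenvalues is a trace on every real or complex operator ideal of eigenvalue type $\ell_1$.

More precisely, let $S,T\in\Lop(X,X)$, and let $E\subset\C$ be a compact set of positive logarithmic capacity, such as a segment. Suppose that $S+zT$ is a Riesz operator with $\lambda(S+zT)\in\ell_1$ for each $z\in E$. Then, for all $a,b\in\C$, the same is true of $aS+bT$, and
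\[
 \sum_{n=1}^\infty\lambda_n(aS+bT)=a\sum_{n=1}^\infty\lambda_n(S)+b\sum_{n=1}^\infty\lambda_n(T).
\]
\end{maintheorem}

A hypothesis on $S$, $T$ and $S+T$ alone would not suffice. The Volterra operator $V$ on $L_2[0,1]$ and its adjoint are quasinilpotent, while $V+V^*$ is a rank-one projection.

The quantitative form of the result involves no norm and no decay assumption.

\begin{maintheorem}\label{thm:defect}
If $S+\zeta T$ is a Riesz operator for every $\zeta\in\T$, then so are $S$ and $T$, and
\[
 |\delta_n(S,T)|\le45\,n\exp\left(\int_\T\log G_n(S+\zeta T)\,d\m(\zeta)\right)\qquad(n\in\N).
\]
\end{maintheorem}

On the weak Weyl and weak entropy ideals the right-hand side is bounded, so Theorem~\ref{thm:defect} contains the estimate of \cite{NPS}.

We call a sequence ideal $\z$ \emph{mean-stable} if it has the following property. Let $(\Omega,\mu)$ be a probability space, and let $u(t)\in\z$, $t\in\Omega$, be uniformly bounded, nonnegative, nonincreasing sequences with measurable coordinates. Then there is a set $\Omega_0$ of positive measure such that
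\begin{equation}\label{eq:meanstable}
 \left(\exp\Big(\frac1{\mu(\Omega_0)}\int_{\Omega_0}\log u_n(t)\,d\mu(t)\Big)\right)_{n\ge1}\in\z.
\end{equation}
By Lemma~\ref{lem:examples}, the spaces $\ell_{r,q}$ with $0<r<\infty$ and $0<q\le\infty$ are log-closed and mean-stable. So is the intersection with $c_0$ of any symmetric Banach sequence space with the Fatou property, which covers Orlicz and Marcinkiewicz spaces.

Let $x_n(T)$ be the Weyl numbers and $e_n(T)$ the dyadic entropy numbers of $T$ (see \cite{Konig}). The conditions $(x_n(T))\in\z$ and $(e_n(T))\in\z$ define the Weyl ideal $\Lop_\z^{\mathrm{WEYL}}$ and the entropy ideal $\Lop_\z^{\mathrm{ENT}}$. The latter contains the finite-rank operators when $(2^{-n})\in\z$.

\begin{maintheorem}\label{thm:general}
Let $\varphi$ be a symmetric functional on a sequence ideal $\z$. Formula \eqref{eq:tau} defines a trace on $\A$ in each of the following cases:
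\begin{enumerate}
\item[(i)] $\z$ is log-closed and mean-stable, and $\A$ is any operator ideal of eigenvalue type $\z$;
\item[(ii)] $\z$ is log-closed and $\A=\Lop_\z^{\mathrm{WEYL}}$;
\item[(iii)] $\z$ is any sequence ideal containing $(2^{-n})$ and $\A=\Lop_\z^{\mathrm{ENT}}$.
\end{enumerate}
Case \textup{(i)} also holds for real operator ideals, provided $\varphi$ is real on real sequences.
\end{maintheorem}

In case (ii), log-closedness is needed even for \eqref{eq:tau} to be defined on $\ell_2$; see \cite{DK,SZ}. In case (i), mean-stability cannot be omitted, so the second question of the Problem has a negative answer in full generality.

\begin{maintheorem}\label{thm:counter}
There exist a log-closed sequence ideal $\z$, a positive symmetric functional $\varphi$ on $\z$, and an operator ideal $\A$ of compact operators, of eigenvalue type $\z$, with the following property. For some Banach space $X$ and some $S,T\in\A(X,X)$,
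\[
 \lambda(S)=\lambda(T)=0,\qquad\varphi(\lambda(S+T))=1.
\]
\end{maintheorem}

We do not know whether $\A$ can be chosen quasi-Banach in Theorem~\ref{thm:counter}.

The key idea comes from \cite{APRS}. The first Fourier coefficient of the logarithm of the modulus of a regularized determinant is a truncated eigenvalue sum, and its failure to be harmonic is controlled by the zeroth coefficient. A related subharmonic truncation appears in \cite[Lemma~2.6]{Kalton}, and \cite{NPS} combines the idea with homogeneity on $\C^2$. We apply it locally, to a finite-dimensional spectral part, so that neither a global determinant nor White's theorem is needed. Three Poisson integrals then give approximate additivity. The missing uniform bound comes from potential theory: the functions $\log G_n(S+zT)$ are subharmonic of logarithmic growth, so their values on a small set control them everywhere, uniformly in $n$. This principle is familiar from the study of entire functions along complex lines \cite{SW}. The counterexample uses the space of Argyros and Haydon \cite{AH}, which Pietsch used for another purpose in trace theory \cite{Pietsch2023}.

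\section{Auxiliary results}
We use \cite{Ransford} for potential theory and count the constant $-\infty$ as subharmonic. By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic function with values in a Banach algebra is subharmonic.

Put $\kappa(\lambda)=\lambda-1/\bar\lambda$ for $|\lambda|>1$ and $\kappa(\lambda)=0$ for $|\lambda|\le1$. For $u\in c_0$ and a Riesz operator $R$, define
\[
 N(u)=\sum_n\log^+|u_n|,\qquad N(R)=N(\lambda(R)),\qquad K(R)=\sum_n\kappa(\lambda_n(R)).
\]
These sums are finite. Since $N(ru)=\sup_n n\log^+(rG_n(u))$,
\begin{equation}\label{eq:Nmono}
 u\prec v\quad\Longrightarrow\quad N(ru)\le N(rv)\quad(r>0).
\end{equation}

\begin{lemma}\label{lem:sub}
Let $z\mapsto R(z)$ be a holomorphic family of Riesz operators on a plane domain.
\begin{enumerate}
\item[(a)] For each $n$, the function $|\lambda_n(R(z))|$ is continuous and $\log G_n(R(z))$ is subharmonic.
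\item[(b)] The functions $N(R(z))$ and $K(R(z))$ are continuous. For each $\omega\in\T$, the function $2N(R(z))+\re\big(\omega K(R(z))\big)$ is subharmonic.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $z_0$, and choose $0<\varepsilon<1$ such that $R(z_0)$ has no eigenvalue of modulus $\varepsilon$. Near $z_0$, the Riesz projection $\Pi(z)$ of $R(z)$ for $\{|\lambda|>\varepsilon\}$ is holomorphic and has constant finite rank. The operator
\[
 J(z)=\Pi(z)\Pi(z_0)+(I-\Pi(z))(I-\Pi(z_0))
\]
is invertible near $z_0$ and satisfies $\Pi(z)J(z)=J(z)\Pi(z_0)$. Let $A(z)$ be the restriction of $J(z)^{-1}R(z)J(z)$ to the range of $\Pi(z_0)$. This is a holomorphic matrix function, and its eigenvalues are exactly those of $R(z)$ of modulus greater than $\varepsilon$. As $\varepsilon$ can be arbitrarily small, the continuity assertions follow.

If $\lambda_n(R(z_0))\ne0$, take $\varepsilon<|\lambda_n(R(z_0))|$. Near $z_0$, the number $G_n(R(z))^n$ is the spectral radius of the $n$-th exterior power of $A(z)$, and Vesentini's theorem applies. If $\lambda_n(R(z_0))=0$, the submean inequality at $z_0$ is trivial. This proves (a).

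Expanding $\log|1-\lambda\zeta|$ in its Fourier series on $\T$, as in \cite{APRS}, gives
\[
 \int_\T\log|(1-\lambda\zeta)\e^{\lambda\zeta}|\,d\m=\log^+|\lambda|,\qquad
 \int_\T\bar\zeta\log|(1-\lambda\zeta)\e^{\lambda\zeta}|\,d\m=\frac{\kappa(\lambda)}2.
\]
The series converges in $L_2(\m)$ also when $|\lambda|=1$. Hence, near $z_0$,
\begin{multline*}
 2N(R(z))+\re\big(\omega K(R(z))\big)\\
 =2\int_\T\big(1+\re(\omega\bar\zeta)\big)\log\big|\det(I-\zeta A(z))\,\e^{\zeta\operatorname{tr}A(z)}\big|\,d\m(\zeta).
\end{multline*}
The weight is nonnegative. The logarithm is subharmonic in $z$ and locally bounded above, uniformly in $\zeta$. Tonelli's theorem gives the submean inequality, and (b) follows.
\end{proof}

Call a compactly supported probability measure $\mu$ on $\C$ \emph{admissible} if its potential $\int\log|\zeta-w|\,d\mu(\zeta)$ is bounded below on $\C$. Then
\[
 c_\mu:=\sup_{w\in\C}\exp\left(\int\log\frac{\sqrt{1+|w|^2}}{|\zeta-w|}\,d\mu(\zeta)\right)\in[1,\infty).
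\]
The measure $\m$ is admissible, with $c_\m=\sqrt2$. So is Lebesgue measure on $[0,1]$. By Frostman's theorem, so is the equilibrium measure of any compact set of positive capacity. The normalized restriction of an admissible measure to a set of positive measure is again admissible.

\begin{lemma}\label{lem:dom}
Suppose that $S+zT$ is a Riesz operator for all $z$ in a compact set of positive capacity. Then every $aS+bT$ is a Riesz operator. For an admissible measure $\mu$, put
\[
 u_n^\mu=\exp\left(\int\log|\lambda_n(S+\zeta T)|\,d\mu(\zeta)\right).
\]
Then $u^\mu$ is a nonincreasing null sequence, and
\begin{equation}\label{eq:dom}
 \lambda(aS+bT)\prec c_\mu\sqrt{|a|^2+|b|^2}\;u^\mu\qquad(a,b\in\C).
\end{equation}
\end{lemma}
\begin{proof}
The logarithm of the spectral radius of $S+zT$ in the Calkin algebra is subharmonic. It equals $-\infty$ on a set of positive capacity, and therefore everywhere. Thus $aS+bT$ is a Riesz operator for $a\ne0$. The same argument for $T+zS$ covers $a=0$. By Jensen's inequality and dominated convergence,
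\begin{equation}\label{eq:jensen}
 u_n^\mu\le\int|\lambda_n(S+\zeta T)|\,d\mu(\zeta)\longrightarrow0.
\end{equation}

Fix $n$ and put $\psi(z)=\log G_n(S+zT)$, so that $\int\psi\,d\mu=\log G_n(u^\mu)$. We may assume $\psi\not\equiv-\infty$. Since $\psi(z)\le\log(\norm S+|z|\norm T)$, Jensen's formula shows that the Riesz measure $\nu=\Delta\psi/2\pi$ has mass at most one. The function
\[
 \psi_0(z)=\int\log\frac{|z-w|}{\sqrt{1+|w|^2}}\,d\nu(w)
\]
is subharmonic with the same Riesz measure, and $\psi_0(z)\le\log\sqrt{1+|z|^2}$ by the Cauchy--Schwarz inequality. The means of $\psi$ and $\psi_0$ over $|z|=r$ increase with $r$. Together with the upper bounds, this shows that the means of $|\psi|$ and $|\psi_0|$ are $O(\log r)$. Hence the harmonic function $\psi-\psi_0$ is a constant $c$. By Tonelli's theorem, $\int\psi\,d\mu\ge c-\log c_\mu$. Consequently
\[
 G_n(S+zT)\le\e^c\sqrt{1+|z|^2}\le c_\mu\sqrt{1+|z|^2}\,G_n(u^\mu).
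\]
This gives \eqref{eq:dom} for $a\ne0$ by homogeneity, and for $a=0$ by continuity.
\end{proof}

We say that a nonnegative nonincreasing null sequence $y$ \emph{dominates} the pair $(S,T)$ if all $aS+bT$ are Riesz operators and
\[
 \lambda(aS+bT)\prec y\qquad(|a|\le1,\ |b|\le2).
\]
In Lemma~\ref{lem:dom}, the sequence $\sqrt5\,c_\mu u^\mu$ dominates $(S,T)$.

\begin{lemma}\label{lem:three}
If $y$ dominates $(S,T)$, then
\[
 |K(rS+rT)-K(rS)-K(rT)|\le22\,N(ry)\qquad(r>0).
\]
\end{lemma}
\begin{proof}
By scaling, we may take $r=1$. Put $M=N(y)$. For $0\le\alpha\le1<\lambda$, the number $|\kappa(\alpha\lambda)-\alpha\kappa(\lambda)|$ equals $(1-\alpha^2)/(\alpha\lambda)$ if $\alpha\lambda>1$, and $\alpha(\lambda-1/\lambda)$ otherwise. In both cases it is at most $1-\lambda^{-2}\le2\log\lambda$. Since $\kappa$ commutes with rotations, every Riesz operator $R$ satisfies
\begin{equation}\label{eq:homog}
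 |K(\alpha R)-\alpha K(R)|\le2N(R)\qquad(\alpha\in\C,\ |\alpha|\le1),
\end{equation}
and the left-hand side vanishes for $|\alpha|=1$.

Let $R(\zeta)$ be either $S+2\zeta T$ or $\zeta S+2T$. By \eqref{eq:Nmono}, $N(R(\zeta))\le M$ for $|\zeta|\le1$. Let $g$ be holomorphic near the closed unit disk, with $|g|\le1$ on that disk. For $|p|<1$, let $P_p(\zeta)=(1-|p|^2)/|\zeta-p|^2$ be the Poisson kernel. By Lemma~\ref{lem:sub}(b) for the family $gR$, every $\omega\in\T$ satisfies
\[
 \re\left(\omega\Big(K(g(p)R(p))-\int_\T P_p\,K(gR)\,d\m\Big)\right)\le2\int_\T P_p\,N(gR)\,d\m\le2M.
\]
Optimizing in $\omega$, and then using \eqref{eq:homog} at $p$ and on $\T$, we obtain
\begin{align}
 \Big|K(g(p)R(p))-\int_\T P_p\,K(gR)\,d\m\Big|&\le2M,\label{eq:poisson1}\\
 \Big|g(p)K(R(p))-\int_\T P_p\,g\,K(R)\,d\m\Big|&\le6M.\label{eq:poisson2}
\end{align}

Put $f(\zeta)=K(S+2\zeta T)$. First take $R(\zeta)=S+2\zeta T$, $p=0$ and $g=1$ in \eqref{eq:poisson1}:
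\[
 \Big|K(S)-\int_\T f\,d\m\Big|\le2M.
\]
Next take the same family, $p=1/2$ and $g(\zeta)=(2-\zeta)/3$ in \eqref{eq:poisson2}. Here $g(p)=1/2$ and $P_p(\zeta)g(\zeta)=1/(2-\bar\zeta)$ on $\T$, so
\[
 \Big|K(S+T)-\int_\T\frac{2f(\zeta)}{2-\bar\zeta}\,d\m\Big|\le12M.
\]
Finally take $R(\zeta)=\zeta S+2T$, $p=0$ and $g(\zeta)=1/(2-\zeta)$ in \eqref{eq:poisson2}. On $\T$ we have $K(R(\zeta))=\zeta f(\bar\zeta)$, and $|K(T)-\frac12K(2T)|\le2M$ by \eqref{eq:homog}. The substitution $\zeta\mapsto\bar\zeta$ gives
\[
 \Big|K(T)-\int_\T\frac{\bar\zeta f(\zeta)}{2-\bar\zeta}\,d\m\Big|\le8M.
\]
Since $2/(2-\bar\zeta)=1+\bar\zeta/(2-\bar\zeta)$, the three estimates prove the lemma.
\end{proof}

\begin{lemma}\label{lem:defect}
Suppose that $y$ dominates $(S,T)$, and let $\delta_n=\delta_n(S,T)$.
\begin{enumerate}
\item[(a)] For every $n$, we have $|\delta_n|\le(6+22/\e)\,nG_n(y)$.
\item[(b)] If $y$ lies in a log-closed sequence ideal $\z$, there is a nonincreasing $v\in\z$ such that, for every $n$,
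\[
 |\lambda_n(S+T)|+|\lambda_n(S)|+|\lambda_n(T)|\le v_n,\qquad|\delta_n|\le nv_n.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be one of $S$, $T$, $S+T$. Since $|\lambda-\kappa(\lambda)|\le1$ for all $\lambda$,
\begin{equation}\label{eq:cut}
 |r\Lambda_n(R)-K(rR)|\le n+\sum_{k>n}|\kappa(r\lambda_k(R))|\qquad(r>0).
\end{equation}

(a) Replacing $y_k$ by $y_k+\varepsilon/k$ and letting $\varepsilon\to0$, we may assume $y_n>0$. Put $r=1/y_n$ and $L=\log(G_n(y)/y_n)$, so that $N(ry)=nL$. The numbers $t_k=\log^+(r|\lambda_k(R)|)$ are nonincreasing, and their sum is at most $nL$ by \eqref{eq:Nmono}. Hence $t_k\le L$ for $k>n$. By the convexity of $\sinh$ on $[0,L]$,
\[
 \sum_{k>n}|\kappa(r\lambda_k(R))|=2\sum_{k>n}\sinh t_k\le2n\sinh L\le n\e^L.
\]
Now \eqref{eq:cut} and Lemma~\ref{lem:three} give
\[
 |\delta_n|\le ny_n\big(3+3\e^L+22L\big)\le(6+22/\e)\,ny_n\e^L,
\]
and $y_n\e^L=G_n(y)$.

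(b) Put $w_n=\max\{y_n,|\lambda_n(S)|,|\lambda_n(T)|,|\lambda_n(S+T)|\}$. Then $w\in\z$, and $w$ dominates $(S,T)$. If $w$ has finite support, take $v_n=15G_n(w)$ and use (a). Otherwise put
\[
 w_n'=w_n\big(1+\log(G_n(w)/w_n)\big).
\]
Sukochev and Zanin proved that $w'$ is nonincreasing and that $w'\prec4(w_{\lceil n/2\rceil})_n$; see \cite[Section~3]{SZ}. Thus $w'\in\z$. For $r=1/w_n$, the sum in \eqref{eq:cut} vanishes. Lemma~\ref{lem:three}, applied with $w$, gives
\[
 |\delta_n|\le3nw_n+22\,nw_n\log(G_n(w)/w_n)\le22\,nw_n'.
\]
Take $v=22w'$.
\end{proof}

The next lemma is a form of the Ces\`aro criterion of \cite{DFWW}, proved by the dyadic method of Pietsch \cite{Pietsch2023}.

\begin{lemma}\label{lem:cesaro}
Let $\varphi$ be symmetric on $\z$, and let $v\in\z$ be nonnegative and nonincreasing. If $|d_n|\le v_n$ and $|d_1+\dots+d_n|\le nv_n$ for all $n$, then $\varphi(d)=0$.
\end{lemma}
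\begin{proof}
We may assume that $d$ is real. Let $I_k=\{2^k,\dots,2^{k+1}-1\}$ for $k\ge0$. Any sequence that is $O(v_{2^k})$ on $I_k$ belongs to $\z$, because $v_{2^k}\le v_{\lceil n/2\rceil}$ for $n\in I_k$.

Let $b$ be the sequence equal on each $I_k$ to the mean of $d$ over $I_k$. On $I_k$, the terms of $d-b$ have sum zero and modulus at most $2v_{2^k}$. We can order $I_k$ so that all their partial sums have modulus at most $2v_{2^k}$, by always choosing a term whose sign opposes that of the current sum. Let $h_n$ be the partial sum ending at $n$. Let $\pi$ send each index to its predecessor in this order, cyclically within $I_k$. Then $d-b=h-h\circ\pi$ with $h\in\z$, so $\varphi(d)=\varphi(b)$.

Put $c_n=2^{-k}\sum_{i<2^{k+1}}d_i$ for $n\in I_k$. Then $|c_n|\le2v_{2^k}$, so $c\in\z$. Define $c_1'=0$ and $c_{2n}'=c_{2n+1}'=c_n$. By symmetry and linearity, $\varphi(c')=2\varphi(c)$. Since $b=c-c'/2$, we obtain $\varphi(b)=0$.
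\end{proof}

\begin{lemma}\label{lem:examples}
Let $0<p<\infty$, and let $W$ be a set of nonnegative nonincreasing sequences with $0<\sup_{w\in W}w_1<\infty$. Put
\[
 \Phi(u)=\sup_{w\in W}\sum_nw_n(u_n^*)^p.
\]
Then $\z_\Phi=\{u\in c_0:\Phi(u)<\infty\}$ is a log-closed and mean-stable sequence ideal. Moreover, every countably generated sequence ideal is mean-stable.
\end{lemma}
\begin{proof}
The inequality $(u+v)^*_{2n-1}\le u_n^*+v_n^*$ shows that $\z_\Phi$ is a sequence ideal. If $u\prec v$, Weyl's lemma gives $\sum_{k\le n}(u_k^*)^p\le\sum_{k\le n}(v_k^*)^p$ for all $n$. Summation by parts yields $\Phi(u)\le\Phi(v)$.

On nonincreasing sequences, $\Phi$ is lower semicontinuous for coordinatewise convergence. So, for a family $u(t)$ as in \eqref{eq:meanstable}, the sets $\{t:\Phi(u(t))\le j\}$, $j\in\N$, are measurable. Let $\Omega_0$ be one of them with positive measure, and let $\bar u$ be the sequence in \eqref{eq:meanstable}. By Jensen's inequality, $\bar u_n^p$ is at most the mean of $u_n(t)^p$ over $\Omega_0$. Hence $\Phi(\bar u)\le j$.

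A countably generated ideal is a union of sets $\{u:u^*\le g^{(j)}\}$, $j\in\N$. In this case take for $\Omega_0$ a set $\{t:u(t)\le g^{(j)}\}$ of positive measure.
\end{proof}

By K\"othe duality, the norm of a symmetric Banach sequence space with the Fatou property has the form $\Phi$ with $p=1$. For $p<\min\{r,q\}$, the space $\ell_{r/p,q/p}$ has an equivalent norm of this kind. Thus $\ell_{r,q}$ is also of the form $\z_\Phi$.

The last three lemmas are needed only for Theorem~\ref{thm:counter}. Matrix norms are operator norms on $\ell_\infty^k$. A \emph{pair of size $k$} is a pair of $k\times k$ matrices.

\begin{lemma}\label{lem:model}
Let $\mathcal P$ be a finite set of pairs of arbitrary sizes, and let $0<\eta<1$. There is a pair $(A,B)$ of nilpotent matrices such that:
\begin{enumerate}
\item[(a)] $1$ is a simple eigenvalue of $A+B$, and its other eigenvalues have modulus less than $\eta$;
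\item[(b)] for every $(P,Q)\in\mathcal P$ of size $k$, the matrix $P\otimes A+Q\otimes B$ has spectral radius at most $\norm P$, and at most $k$ eigenvalues of modulus $\ge\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put every pair of $\mathcal P$ in block triangular form with irreducible diagonal blocks. Let $\mathcal P'$ consist of the scalar pairs $(1,0)$ and $(0,1)$, together with all these blocks except the scalar pairs of the form $(a,a)$.

We claim that for each $(P,Q)\in\mathcal P'$ there is a homogeneous polynomial $p$ of positive degree, in noncommuting variables $\x,\y$, with
\begin{equation}\label{eq:separate}
 p(1,1)=1,\qquad p(P,Q)=0.
\end{equation}
For a scalar pair $(a,b)$ with $a\ne b$, take $(b\x-a\y)/(b-a)$.

Now let the size be $k\ge2$. By the theorem of Formanek and Razmyslov \cite{Formanek,Razmyslov}, there is a multilinear noncommutative polynomial whose values on $M_k(\C)$ are scalar matrices, not all zero. It vanishes on complex numbers, as one sees by evaluating it on multiples of a rank-one projection. By Burnside's theorem, the nonempty words in $P,Q$ span $M_k(\C)$. Substituting suitable words and normalizing, we obtain a homogeneous polynomial $q(\x,\y)$ of degree $l\ge1$ with $q(P,Q)=I$ and $q(1,1)=0$. Write $\det(tI-P^l)=\sum_{i=0}^ka_it^i$. By the Cayley--Hamilton theorem, $p=\sum_{i=0}^ka_i\x^{li}q^{k-i}$ satisfies \eqref{eq:separate}.

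Multiplying these polynomials, we get one homogeneous $p$, of degree $m\ge2$, that satisfies \eqref{eq:separate} for all pairs in $\mathcal P'$. Put $\eta_0=\eta/(1+\max_{\mathcal P}\norm P)$. Let $\pi$ be a Taylor polynomial of $\exp(\sum_{1\le i<m}w^i/i)$, of degree at least $m$ and so large that $\pi$ has no zeros in $|w|\le1/\eta_0$. Then $(1-w)\pi(w)=1-w^mh(w)$ for a polynomial $h$. For $g=p(\x,\y)h(\x)$ we have
\begin{equation}\label{eq:g}
 1-g(w,w)=(1-w)\pi(w),\qquad g(wP,wQ)=0\quad((P,Q)\in\mathcal P').
\end{equation}

We now linearize $g$ in the standard way. Write $g=\sum c_\alpha\alpha$, summed over the words of length $1\le|\alpha|\le s$. On the space with basis $(f_\alpha)_{0\le|\alpha|<s}$, define
\[
 Af_\alpha=f_{\x\alpha}+c_{\x\alpha}f_\varnothing,\qquad Bf_\alpha=f_{\y\alpha}+c_{\y\alpha}f_\varnothing,
\]
where $f_\alpha=0$ if $|\alpha|=s$. For any pair $(P,Q)$ we have $P\otimes A+Q\otimes B=L+\iota\Psi$, where
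\begin{gather*}
 L(\xi\otimes f_\alpha)=P\xi\otimes f_{\x\alpha}+Q\xi\otimes f_{\y\alpha},\qquad\iota\xi=\xi\otimes f_\varnothing,\\
 \Psi(\xi\otimes f_\alpha)=(c_{\x\alpha}P+c_{\y\alpha}Q)\xi.
\end{gather*}
The map $L$ is nilpotent, and $(I-L)^{-1}\iota\xi=\sum_\alpha\alpha(P,Q)\xi\otimes f_\alpha$. Therefore
\[
 \det(I-P\otimes A-Q\otimes B)=\det\big(I-\Psi(I-L)^{-1}\iota\big)=\det(I-g(P,Q)).
\]
Apply this to $(wP,wQ)$ and use \eqref{eq:g}. It follows that $P\otimes A+Q\otimes B$ is nilpotent for $(P,Q)\in\mathcal P'$. In particular, $A$ and $B$ are nilpotent. It also follows that (a) holds, even with $\eta_0$ in place of $\eta$.

For $(P,Q)\in\mathcal P$ of size $k$, nonzero eigenvalues of $P\otimes A+Q\otimes B$ thus come only from the scalar blocks $(a,a)$. There are at most $k$ of these. Each has $|a|\le\norm P$ and contributes the eigenvalues of $a(A+B)$. This proves (b).
\end{proof}

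\begin{lemma}\label{lem:AH}
There is a Banach space $X$ on which every operator is a scalar plus a compact operator, with the following property. For every sequence $(n_j)$ in $\N$, there are uniformly bounded operators $V_j\colon\ell_\infty^{n_j}\to X$ and $U_j\colon X\to\ell_\infty^{n_j}$ such that
\[
 U_jV_j=I,\qquad U_iV_j=0\quad(i\ne j),
\]
and $\norm{CV_j}\to0$ for every compact operator $C$ on $X$.
\end{lemma}
\begin{proof}
Argyros and Haydon \cite{AH} constructed a real $\mathcal L_\infty$-space with a shrinking basis on which every operator is a scalar plus a compact operator. Let $X$ be its complexification. It has the scalar-plus-compact property, has a shrinking basis, and contains the spaces $\ell_\infty^n$ uniformly.

A subspace of codimension $l$ contains the $\ell_\infty^n$ with the same constant. Indeed, split a copy of $\ell_\infty^{n(l+1)}$ into $n$ blocks of dimension $l+1$, and choose in each block a normalized vector lying in the subspace. After small perturbations, we obtain uniform embeddings $V_j$ whose ranges are supported on successive finite intervals of the basis. Extend $V_j^{-1}$ to $X$ by the Hahn--Banach theorem, coordinate by coordinate, and precompose it with the projection onto the $j$-th interval. This defines $U_j$. Since the basis is shrinking, the norm of a compact operator restricted to the tails of the basis tends to zero.
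\end{proof}

\begin{lemma}\label{lem:rank}
Let $H$ be compact and let $F$ have rank at most $D$. If $\norm{(\zeta I-H)^{-1}}\le\Gamma$ for all $|\zeta|=\rho$, where $\rho>0$, then
\[
 N((H+F)/\rho)\le N(H/\rho)+D\,\Gamma\norm F.
\]
\end{lemma}
\begin{proof}
The function $\Theta(w)=\det\big(I-wF(I-wH)^{-1}\big)$ is meromorphic on $\C$, and $\Theta(0)=1$. By the Weinstein--Aronszajn formula \cite[Section~IV.6]{Kato}, its order at $1/\zeta$ is the algebraic multiplicity of $\zeta$ for $H+F$ minus that for $H$. On $|w|=1/\rho$ we have $|\Theta(w)|\le(1+\Gamma\norm F)^D$. Jensen's formula gives the result.
\end{proof}

\section{Proof of Theorem A}
\begin{proof}
By Lemma~\ref{lem:dom}, all $aS+bT$ are Riesz operators. By Lemma~\ref{lem:sub}(a), the sets
\[
 E_j=\Big\{z\in E:\sum_n|\lambda_n(S+zT)|\le j\Big\}\qquad(j\in\N)
\]
are closed, and by hypothesis they cover $E$. So some $E_j$ has positive measure for the equilibrium measure of $E$. Let $\mu$ be the normalized restriction of that measure to $E_j$. Then $\mu$ is admissible, and $\sum_nu_n^\mu\le j$ by \eqref{eq:jensen}. Carleman's inequality gives
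\[
 \sum_nG_n(u^\mu)\le\e\sum_nu_n^\mu<\infty.
\]
Since $|\lambda_n(R)|\le G_n(R)$, it follows from \eqref{eq:dom} that $\lambda(aS+bT)\in\ell_1$ for all $a,b$.

The sequence $(G_n(u^\mu))$ is nonincreasing and summable, so $nG_n(u^\mu)\to0$. By \eqref{eq:dom}, a multiple of $u^\mu$ dominates $(aS,bT)$. Lemma~\ref{lem:defect}(a) now shows that $\delta_n(aS,bT)\to0$. This is the asserted identity.

If $\A$ is a real or complex ideal of eigenvalue type $\ell_1$ and $S,T\in\A(X,X)$, apply this with $E=[0,1]$, after complexifying in the real case. In that case the sum is real, because nonreal eigenvalues occur in conjugate pairs.
\end{proof}

\section{Proof of Theorem B}
\begin{proof}
Apply Lemma~\ref{lem:dom} with $\mu=\m$. All $aS+bT$ are Riesz operators, and $\sqrt{10}\,u^\m$ dominates $(S,T)$. Moreover,
\[
 G_n(u^\m)=\exp\left(\int_\T\log G_n(S+\zeta T)\,d\m(\zeta)\right).
\]
Since $(6+22/\e)\sqrt{10}<45$, Lemma~\ref{lem:defect}(a) gives the inequality.
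\end{proof}

\section{Proof of Theorem C}
\begin{proof}
Let $S,T\in\A(X,X)$ and put $d=\lambda(S+T)-\lambda(S)-\lambda(T)$. The partial sums of $d$ are the numbers $\delta_n(S,T)$, and we must show that $\varphi(d)=0$. In cases (i) and (ii), Lemmas~\ref{lem:defect}(b) and~\ref{lem:cesaro} reduce this to finding $y\in\z$ that dominates $(S,T)$.

(i) Apply mean-stability to the sequences $|\lambda(S+tT)|$, $t\in[0,1]$, with Lebesgue measure. Their coordinates are continuous by Lemmas~\ref{lem:dom} and~\ref{lem:sub}(a). Let $\mu$ be normalized Lebesgue measure on the resulting set $\Omega_0$. Then $\mu$ is admissible and $u^\mu\in\z$. By Lemma~\ref{lem:dom}, we can take $y=\sqrt5\,c_\mu u^\mu$.

Only real values of $t$ were used, so the argument also applies to the complexifications of operators in a real ideal. For such an operator, $\lambda(T)$ and its conjugate differ by a permutation. Hence $\varphi(\lambda(T))$ is real when $\varphi$ is real on real sequences.

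(ii) By Dvoretzky's theorem, an operator $R$ whose Weyl numbers tend to zero is strictly singular, and so is a Riesz operator (see \cite[Lemma~1]{APRS}). The multiplicative Weyl inequality of Pietsch (see \cite{Pietsch1980} and \cite[Section~2.a]{Konig}) states that
\[
 \lambda(R)\prec\sqrt{2\e}\,\big(x_{\lceil n/2\rceil}(R)\big)_{n\ge1}.
\]
Thus $\A$ has eigenvalue type $\z$. Since $x_{2n-1}(aS+bT)\le|a|x_n(S)+|b|x_n(T)$, we can take
\[
 y_n=2\sqrt{2\e}\,\big(x_{\lceil n/4\rceil}(S)+x_{\lceil n/4\rceil}(T)\big).
\]

(iii) The operators of $\A$ are compact. For a compact operator $R$, the Carl--Triebel inequality \cite{CT} gives $G_n(R)\le2^{k/(2n)}e_k(R)$ for all $k,n$. Take $k=2n-1$ and use $e_{2n-1}(aS+bT)\le|a|e_n(S)+|b|e_n(T)$. We obtain
\[
 |\lambda_n(aS+bT)|\le G_n(aS+bT)\le2\big(e_n(S)+e_n(T)\big)\qquad(|a|,|b|\le1).
\]
Thus $\A$ has eigenvalue type $\z$, and Theorem~\ref{thm:defect} yields
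\[
 |\delta_n(S,T)|\le90\,n\big(e_n(S)+e_n(T)\big).
\]
Lemma~\ref{lem:cesaro} applies with $v_n=90(e_n(S)+e_n(T))$.
\end{proof}

The first half of the proof of Lemma~\ref{lem:cesaro} shows that $\varphi(\lambda(T))$ is a linear function, independent of $X$, of the dyadic means of $\lambda(T)$. So these traces are also spectral in the dyadic sense used in \cite{APRS,Pietsch2023}.

\section{Proof of Theorem D}
\begin{proof}
\emph{The operators.} A \emph{model} is a triple $(A,B,\eta)$ in which $1/\eta\in\{2,3,\dots\}$ and $A,B$ are nilpotent matrices satisfying Lemma~\ref{lem:model}(a). It \emph{fits} a pair $(P,Q)$ of size $k$ if $P\otimes A+Q\otimes B$ has spectral radius less than $\norm P+1$ and at most $k$ eigenvalues of modulus $\ge\eta$. This is an open condition on $(P,Q)$. By Lemma~\ref{lem:model} and Lindel\"of's theorem, there is a countable set of models with the following property: for each allowed $\eta$ and each finite set of pairs, one of these models has parameter $\eta$ and fits all the pairs. List them as $(A_j,B_j,\eta_j)_{j\ge1}$, repeating each infinitely often. Let $d_j$ be the size of $A_j$.

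Put $\beta_j=1+\norm{A_j}+\norm{B_j}$, $\sigma_0=1$ and $\sigma_j=2^{-j}\sigma_{j-1}/\beta_j$. Choose integers $M_j$ recursively so that
\begin{equation}\label{eq:scales}
 M_j\ge j(1+D_j)\sigma_j^{-2},\qquad\text{where }D_j=\sum_{i<j}d_iM_i.
\end{equation}
Note that $\sum_{i>j}\sigma_i\beta_i\le2^{-j}\sigma_j$. Take $X$, $V_j$, $U_j$ from Lemma~\ref{lem:AH} with $n_j=d_jM_j$, and define the compact operators
\[
 S=\sum_j\sigma_jV_j(A_j\otimes I_{M_j})U_j,\qquad T=\sum_j\sigma_jV_j(B_j\otimes I_{M_j})U_j.
\]
The ranges of $V_1,\dots,V_j$ and the space $\bigcap_{i\le j}\ker U_i$ decompose $X$ into subspaces invariant under $S$ and $T$. The norms of $S$ and $T$ on the last subspace tend to zero with $j$. Hence the nonzero eigenvalues of $aS+bT$ are those of the matrices $\sigma_j(aA_j+bB_j)$, each repeated $M_j$ times. In particular, $\lambda(S)=\lambda(T)=0$.

\emph{The ideal.} Let $\A$ be the operator ideal generated by $S$ and $T$. Every element of $\A(Y,Y)$ has the form $Y_1\Delta Y_2$, where $Y_2\in\Lop(Y,X^k)$, $Y_1\in\Lop(X^k,Y)$ and
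\[
 \Delta=\Pi\otimes S+(I_k-\Pi)\otimes T
\]
for a diagonal $k\times k$ matrix $\Pi$ of zeros and ones. By the scalar-plus-compact property, $Y_2Y_1=W\otimes I_X+C$ with $W\in M_k(\C)$ and $C$ compact. So $Y_1\Delta Y_2$ has the same nonzero eigenvalues as
\begin{equation}\label{eq:R}
 R=(W\otimes I_X+C)\Delta.
\end{equation}
Put $P=W\Pi$, $Q=W(I_k-\Pi)$ and $\gamma=\norm P+1$. Let $J_R$ be the set of all $j$ such that
\begin{equation}\label{eq:good}
 \sum_{n\le2kM_j}|\lambda_n(R)|\le6k\gamma M_j\sigma_j,\qquad
 |\lambda_{2kM_j}(R)|\le\e\sqrt{\gamma\eta_j}\,\sigma_j.
\end{equation}

We claim that if a listed model $(A,B,\eta)$ fits $(P,Q)$, then $J_R$ contains all but finitely many of the indices at which that model occurs. Let $j\to\infty$ through these indices, so that $\beta_j$ is constant. Write $\Delta=\Delta_{<j}+\Delta_j+\Delta_{>j}$ according to the series for $S$ and $T$. Put $Z=P\otimes A+Q\otimes B$, $\mathbf V_j=I_k\otimes V_j$ and $\mathbf U_j=I_k\otimes U_j$. Then
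\[
 R=F_j+\sigma_j(H_j+H_j'),
\]
where
\begin{gather*}
 F_j=(W\otimes I_X+C)\Delta_{<j},\qquad H_j=\mathbf V_j(Z\otimes I_{M_j})\mathbf U_j,\\
 \sigma_jH_j'=C\Delta_j+(W\otimes I_X+C)\Delta_{>j}.
\end{gather*}
The operators $F_j$ are uniformly bounded and have rank at most $kD_j$. Since $\norm{C\mathbf V_j}\to0$ and $\norm{\Delta_{>j}}=O(2^{-j}\sigma_j)$, we have $\norm{H_j'}\to0$.

Choose $0<\eta'<\eta$ so that $Z$ has no eigenvalue with modulus in $[\eta',\eta)$. The formula
\[
 (\zeta I-H_j)^{-1}=\mathbf V_j\big((\zeta I-Z)^{-1}\otimes I_{M_j}\big)\mathbf U_j+\zeta^{-1}(I-\mathbf V_j\mathbf U_j)
\]
shows that these resolvents are bounded, uniformly in $j$, on $\{|\zeta|=\eta'\}\cup\{|\zeta|\ge\gamma\}$. For large $j$, the same holds for $H_j+tH_j'$ with $0\le t\le1$. The rank of the Riesz projection for $\{|\zeta|>\eta'\}$ is then independent of $t$. So $H_j+H_j'$ has at most $kM_j$ eigenvalues of modulus greater than $\eta'$, and none of modulus $\ge\gamma$. Lemma~\ref{lem:rank} and \eqref{eq:scales} give
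\[
 N\Big(\frac R{\gamma\sigma_j}\Big)\le\theta_j,\qquad
 N\Big(\frac R{\eta'\sigma_j}\Big)\le kM_j\log\frac\gamma{\eta'}+\theta_j,
\]
with $\theta_j=O(D_j/\sigma_j)=o(M_j\sigma_j)$.

We now use $n\log^+(|\lambda_n(R)|/\rho)\le N(R/\rho)$. The first estimate gives $|\lambda_n(R)|\le\e\gamma\sigma_j$ for $n\ge\theta_j$. Hence the sum in \eqref{eq:good} is at most $\theta_j\norm R+2\e k\gamma M_j\sigma_j$. The second estimate, with $n=2kM_j\ge\theta_j$, gives $|\lambda_n(R)|\le\e\sqrt{\gamma\eta'}\,\sigma_j$. Both inequalities in \eqref{eq:good} follow for large $j$, and the claim is proved.

By the claim and the choice of the models, every finite intersection of the sets $J_R$ and $\{j:\eta_j\le1/l\}$, $l\in\N$, is infinite. Let $\U$ be a free ultrafilter on $\N$ containing all these sets. Then $\lim_\U\eta_j=0$.

\emph{The sequence ideal.} Let $\z$ be the set of all $u\in c_0$ for which some $k\in\N$ satisfies
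\begin{equation}\label{eq:z}
 \lim_{j\to\U}\frac1{M_j\sigma_j}\sum_{n\le kM_j}u_n^*<\infty,\qquad
 \lim_{j\to\U}\frac{u^*_{kM_j}}{\sigma_j}=0.
\end{equation}
If $k$ works for $u$, so does every larger integer. If $k$ works for $u$ and $v$, then $2k$ works for $u+v$. Thus $\z$ is a sequence ideal. By \eqref{eq:good}, $\A$ has eigenvalue type $\z$.

Suppose that $v\prec u$ and that $k$ works for $u$. By Weyl's lemma, the partial sums of $v^*$ are at most those of $u^*$. Moreover,
\[
 v^*_{2kM_j}\le G_{2kM_j}(u)\le\big(G_{kM_j}(u)\,u^*_{kM_j}\big)^{1/2}.
\]
Along $\U$, we have $G_{kM_j}(u)=O(\sigma_j)$ by the inequality of the arithmetic and geometric means, and $u^*_{kM_j}=o(\sigma_j)$. So $2k$ works for $v$, and $\z$ is log-closed.

\emph{The functional.} For $u\in\z$ and $k$ as in \eqref{eq:z}, choose sets $I_j\subset\N$ of cardinality $O(M_j)$ that contain the positions of $kM_j$ terms of $u$ of largest modulus. Define
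\[
 \varphi(u)=\lim_{j\to\U}\frac1{M_j\sigma_j}\sum_{n\in I_j}u_n.
\]
All the other terms of $u$ are $o(\sigma_j)$ along $\U$. So the limit is finite and does not depend on the choices made. Using the same sets for $u$, $v$ and $au+bv$, we see that $\varphi$ is linear. It is clearly positive and symmetric.

Finally, consider $S+T$. Its $j$-th block contributes the eigenvalue $\sigma_j$ exactly $M_j$ times, and otherwise only eigenvalues of modulus less than $\eta_j\sigma_j$. The later blocks contribute eigenvalues of modulus at most $2^{-j}\sigma_j$. The earlier blocks contribute at most $D_j\le M_j$ eigenvalues, each of modulus at most one. For every $k\ge2$, therefore,
\[
 \big|\Lambda_{kM_j}(S+T)-M_j\sigma_j\big|\le D_j+kM_j\sigma_j(\eta_j+2^{-j}).
\]
Dividing by $M_j\sigma_j$ and taking the limit along $\U$, we obtain $\varphi(\lambda(S+T))=1$.
\end{proof}

\section*{Declarations}
\noindent\textbf{Use of generative AI.} This paper, including its proofs, was written by Claude (Anthropic).

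\end{document}
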